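\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The minimum number of matchings of each size\\ in a regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cutler and Radcliffe showed that, among $d$-regular graphs on $a(d+1)$ vertices, the disjoint union $aK_{d+1}$ has the fewest independent sets of each size. For matchings the maximization problem and the bipartite minimization problem are well understood. The general minimization problem is not, and its answer depends on the parity of $d$.

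We prove that $aK_{d+1}$ has the fewest matchings of every size, for every sufficiently large even $d$ and all $a\ge a_0(d)$. For these $d$, it follows that $K_{d+1}$ minimizes the normalized matching generating function at every positive activity, among $d$-regular graphs of all orders. This was conjectured by Borb\'enyi and Csikv\'ari. We also give a counterexample to their companion conjecture for odd $d$.
\end{abstract}

\section{Introduction}

Which regular graphs have the most, and which the fewest, substructures of a given kind? For independent sets the maximum is attained by copies of $K_{d,d}$, by the theorem of Kahn \cite{Kahn} and Zhao \cite{Zhao}. The minimum was found by Cutler and Radcliffe \cite{CR}, and it is attained for all sizes at once. We write $i_k(G)$ for the number of independent sets of size $k$ in $G$.

\begin{theorem}[Cutler, Radcliffe]\label{thm:CR}
If $G$ is $d$-regular on $a(d+1)$ vertices, then $i_k(G)\ge i_k(aK_{d+1})$ for all $k$.
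\end{theorem}

Cliques also minimize the number of proper colorings, by a result of Csikv\'ari (see \cite{Survey}). Lee and Seo \cite{LS} recently proved that they minimize the partition function of every antiferromagnetic spin model.

These results do not cover matchings. Let $m_k(G)$ be the number of matchings of size $k$ in $G$, and let $m(G,\la)=\sum_k m_k(G)\la^k$. The maximum was determined by Davies, Jenssen, Perkins and Roberts \cite{DJPR}.

\begin{theorem}[Davies, Jenssen, Perkins, Roberts]
If $G$ is $d$-regular on $n$ vertices and $\la>0$, then $m(G,\la)^{1/n}\le m(K_{d,d},\la)^{1/(2d)}$.
\end{theorem}

The corresponding statement for each $m_k$ is the Upper Matching Conjecture of Friedland, Krop and Markstr\"om \cite{FKM}. Davies, Jenssen and Perkins \cite{DJP} proved it for $n$ large in terms of $d$. For \emph{bipartite} regular graphs, asymptotically sharp lower bounds are due to Schrijver \cite{Sch}, Gurvits \cite{Gur} and Csikv\'ari \cite{Csi}.

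The lower bound for general regular graphs is harder even to guess. Short odd cycles tend to decrease the number of matchings, short even cycles tend to increase it, and a clique has many of both. Borb\'enyi and Csikv\'ari \cite{BC} proposed the following answer.

\begin{conjecture}[Borb\'enyi, Csikv\'ari]\label{conj}
Every $d$-regular graph $G$ on $n$ vertices satisfies $m(G,\la)^{1/n}\ge m(K_{d+1},\la)^{1/(d+1)}$
\begin{enumerate}[(a)]
\item for all $\la\ge0$, if $d$ is even;
\item for $0\le\la\le c_d$, if $d$ is odd, where $c_d$ is the activity at which a necklace of copies of $K_{d+1}-e$ ties with $K_{d+1}$.
\end{enumerate}
\end{conjecture}

The inequality was proved in \cite{DJP} for $\la<cd^{-4}$. In \cite{BC} it was proved for $\la<(4d)^{-2}$, for $d=3$ and $\la<0.3575$, and for even $d$ when $\la$ is sufficiently large in terms of $d$. Our main result is the analogue of Theorem~\ref{thm:CR} for matchings. It gives part (a) of the conjecture for all but finitely many $d$.

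\begin{main}
There is a $d_0$ such that for every even $d\ge d_0$ and every $a\ge a_0(d)$ the following holds. If $G$ is $d$-regular on $a(d+1)$ vertices, then
\[
m_k(G)\ge m_k(aK_{d+1})\qquad\text{for all }k.
\]
The inequality is strict for all $3\le k\le ad/2$ unless $G=aK_{d+1}$.
\end{main}

Applying this to many disjoint copies of a graph removes the conditions on its order.

\begin{maincor}
If $d\ge d_0$ is even and $G$ is $d$-regular on $n$ vertices, then for every $\la>0$,
\[
m(G,\la)^{1/n}\ge m(K_{d+1},\la)^{1/(d+1)},
\]
with equality if and only if every component of $G$ is $K_{d+1}$.
\end{maincor}

The constant $d_0$ is very large, and we do not settle the conjecture for small even $d$. The Main Theorem fails for odd $d\ge3$, since there are then $d$-regular graphs with no perfect matching.

In fact part (b) of Conjecture~\ref{conj} is false. The complement of $K_{1,2}\cup2K_2$ has six vertices of degree five and one of degree four. Joining two copies of it by a bridge gives a $5$-regular graph $G$ on $14$ vertices with
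\[
m(G,\la)=(1+17\la+70\la^2+58\la^3)^2+\la(1+13\la+34\la^2+10\la^3)^2.
\]
Thus $m(G,1.3)<84583$, whereas $m(K_6,1.3)^{14/6}=129.505^{7/3}>84690$. But $c_5$ is the positive root of $1+3\la+9\la^2-9\la^3$ (see \cite{BC}), which exceeds $1.3$.

In Section~\ref{sec:weak} we prove a weak lower bound by weighting the edges so that all are equally likely to lie in a random matching. Section~\ref{sec:outline} outlines how this argument is made exact. The tools are developed in Sections~\ref{sec:defect}--\ref{sec:few}, and the Main Theorem is proved in Section~\ref{sec:proof}.

\section{Weak bounds}\label{sec:weak}

Give each edge $e$ of a graph $H$ an \emph{activity} $\la_e>0$, and each vertex $v$ a variable $x_v$. Put $\la_{uv}=0$ for non-edges. Subgraphs inherit these weights. For a matching $M$, let $U=U(M)$ be the set of \emph{vacant} (uncovered) vertices. Writing $\partial_w=\partial/\partial x_w$, set
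\[
Z_H(x)=\sum_M\prod_{e\in M}\la_e\prod_{v\in U}x_v,\qquad
p_v^H=\frac{Z_{H-v}}{Z_H},\qquad \nabla_v=\sum_w\la_{vw}\partial_w ,
\]
with $p_v^H=0$ if $v\notin H$. Then $\partial_vZ_H=Z_{H-v}$ and
\begin{equation}\label{eq:rec}
Z_H=(x_v+\nabla_v)Z_{H-v},\qquad 1/p_v^H=x_v+\sum_w\la_{vw}p_w^{H-v}.
\end{equation}
Induction on \eqref{eq:rec} gives the theorem of Heilmann and Lieb \cite{HL}: if every $x_w$ has positive real part, then $Z_H\ne0$ and each $p_v^H$ with $v\in H$ has positive real part.

At $x=\one$ the terms of $Z_H$ define a random matching $M$, in which $v$ is vacant with probability $q_v^H=p_v^H(\one)$. Note that
\begin{equation}\label{eq:marg}
\Pr(uv\in M)=\la_{uv}\,q_u^H\,q_v^{H-u}.
\end{equation}
The next lemma is a form of the standard alternating path coupling.

\begin{lemma}\label{lem:infl}
For distinct $u,v\in V(H)$,
\[
\sum_w|q_w^{H-u}-q_w^H|\le1\qquad\text{and}\qquad \bigl|1/q_v^{H-u}-1/q_v^H\bigr|\le\max_w\la_{vw}.
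\]
\end{lemma}

\begin{proof}
The vacant sets in $H$ and $H-u$ can be coupled to differ in one vertex. Indeed, if $u$ is vacant in $H$, use the same matching in both. If $u$ is matched to $z$, use the coupling of $H-u$ and $H-u-z$ given by induction. This proves the first bound. The second follows from \eqref{eq:rec} and the first bound for $H-v$.
\end{proof}

Throughout the paper,
\[
D=d+1,\qquad 0<y<1/D,\qquad q=1-dy,\qquad \theta=y/q<1 .
\]
Suppose that $\Delta(H)\le d$. Let $E'\subseteq E(H)$, and fix the activities outside $E'$. By Vizing's theorem the matching polytope of $E'$ contains $[0,1/D]^{E'}$, so it has $(y,\dots,y)$ in its interior. Hence
\[
\log Z_H(\one)-y\sum_{e\in E'}\log\la_e
\]
is a strictly convex, coercive function of $(\log\la_e)_{e\in E'}$. Its minimizer depends smoothly on the data, and is characterized by $\Pr(e\in M)=y$ for all $e\in E'$. We say that these activities \emph{balance} $E'$.

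When $E'=E(H)$, the minimum is the entropy of $M$, which we denote by $S_H(y)$. It satisfies $S_H(0+)=0$ and $S_H'(y)=-\sum_e\log\la_e$. Random matchings with prescribed marginals, and bounds on their activities, were studied by Kahn and Kayll \cite{KKa}. We need an explicit bound that holds all the way up to $y=1/D$.

\begin{lemma}\label{lem:act}
If $\Delta(H)\le d$ and the activities balance $E(H)$, then
\[
\la_{uv}\le \frac{y}{(1-\theta)q_uq_v},\qquad\text{where } q_v=1-d_H(v)y.
\]
\end{lemma}

\begin{proof}
Let $B$ be the largest value of $\la_{uv}q_uq_v/y$. At an edge attaining it, \eqref{eq:marg} and Lemma~\ref{lem:infl} give $B=q_v/q_v^{H-u}\le1+q_v\max_w\la_{vw}\le1+\theta B$.
\end{proof}

\begin{corollary}\label{cor:weak}
If $\Delta(H)\le d$, then $S_H(y)\ge e(H)\bigl(y\log\frac1y-y-\frac{\log D}{dD}\bigr)$.
\end{corollary}

\begin{proof}
Insert Lemma~\ref{lem:act} into the formula for $S'_H$ and integrate. We have
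\[
d_H(v)\int_0^y\log(1-d_H(v)s)\,ds=-q_v\log q_v-d_H(v)y\ge-d_H(v)y,
\]
and the integral of $\log(1-\theta)$ over the whole of $(0,1/D)$ is $-(\log D)/(dD)$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

From now on $d$ is large and even, and $G=(V,E)$ is $d$-regular on $n$ vertices. Until Section~\ref{sec:proof}, implied constants are absolute. We use the parameters
\[
L=\log\log\log d,\qquad F=L^2,\qquad \eps=e^{-F^2}.
\]
They satisfy $e^{O(F)}=\eps^{-o(1)}$ and $\exp(\eps^{-O(1)})=d^{o(1)}$.

Let $\rho=\rho(y)$ be the common activity that balances $K_D$, and let $f=qD$ be the expected number of vacancies in $K_D$. Since $D$ is odd, as $y$ runs over $(0,1/D)$ the activity $\rho$ increases from $0$ to $\infty$, and $f$ decreases from $D$ to $1$. Note that $y\le\theta<1/f$.

In $K_m$ with activity $\rho$, the probabilities $\pi_i$ of having $i$ vacancies satisfy
\begin{equation}\label{eq:pi}
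\frac{\pi_{i+2}}{\pi_i}=\frac{m-i}{\rho(i+1)(i+2)}\qquad (i\equiv m \bmod 2).
\end{equation}
Put $\mu=\sqrt{d/\rho}$. For $m=D$ and odd $i$, it follows that $\pi_i$ is proportional to $\mu^i/i!$ times a factor in $[1-i^2/d,1]$. Thus
\begin{equation}\label{eq:coth}
f=\mu\coth\mu+O(F^3/d)\qquad\text{whenever }\mu=O(F).
\end{equation}

\begin{definition}
For $E'\subseteq E$, give the edges outside $E'$ activity $\rho$ and balance $E'$. The \emph{surplus} is
\[
\Psi_{E'}(y)=\log Z_G(\one)-y\sum_{e\in E'}\log\frac{\la_e}\rho-\frac nD\log m(K_D,\rho).
\]
\end{definition}

Since balancing is a minimization,
\begin{equation}\label{eq:chain}
\log m(G,\rho)-\frac nD\log m(K_D,\rho)\ge\Psi_{E'}(y)\ge\Psi_E(y).
\end{equation}
For the same reason we may hold the $\la_e$, $e\in E'$, fixed when differentiating in $y$. This gives
\begin{equation}\label{eq:deriv}
\Psi_{E'}'(y)=-\sum_{e\in E'}\log\frac{\la_e}\rho+\frac{qn-\E|U|}2\,(\log\rho)'.
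\end{equation}
For $E'=E$ the last term vanishes, and $\Psi_E(0+)=0$. The proof has four steps.
\begin{enumerate}[I)]
\item While $f\ge F$ we balance all of $E$. Correlations between vacancies are then weak, and we accumulate a surplus proportional to the number of induced paths on three vertices (Sections~\ref{sec:defect} and~\ref{sec:many}).
\item Near $f=F$ we gain much more from each edge leaving an almost isolated near-clique, because such an edge disturbs the parity of the number of vacancies there (Section~\ref{sec:parity}).
\item For $f<F$ correlations can be strong. We leave the near-cliques unbalanced and treat them directly. On the rest of the graph, entropy and the Hurwitz inequalities show that almost no edge has activity much above $\rho$. So little of the surplus is lost (Section~\ref{sec:few}).
\item The result is a stable form of the Main Corollary, from which we extract the individual coefficients (Section~\ref{sec:proof}).
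\end{enumerate}

\section{Defect}\label{sec:defect}

\begin{definition}
The \emph{defects} of an edge $uv$, of a vertex $v$, and of $G$ are
\[
\delta_{uv}=\frac{|N[u]\setminus N[v]|}D,\qquad \delta_v=\frac1D\sum_{u\in N(v)}\delta_{uv},\qquad \delta=\sum_v\delta_v .
\]
\end{definition}

Thus $D^2\delta_v$ counts the induced paths $vwz$. It also counts the edges leaving $N[v]$, and the ordered non-adjacent pairs in $N(v)$. Let $A$ be the adjacency matrix of $G$, and put
\[
P=(A+I)/D,\qquad W=P-P^2,\qquad\Gamma=(I+yA)^{-1},\qquad b_{uv}=\one_u+\one_v .
\]
We have
\begin{equation}\label{eq:W}
D^2W\one_v=\sum_{u\in N(v)}(\one_{N[v]}-\one_{N[u]})=\sum_{vwz\text{ induced}}(\one_w-\one_z).
\end{equation}
So $W$ has zero diagonal, $W_{uv}=\delta_{uv}/D$ on edges, and $\|W\one_v\|_1=2\delta_v$. All entries of $W$ have absolute value at most $1/D$.

\begin{lemma}\label{lem:gain}
$\tr(W\Gamma)\le-y\delta/2$.
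\end{lemma}

\begin{proof}
We have $(1-y)\Gamma=I-yDP\Gamma$ and $\tr W=0$. The matrix $PW=P^2(I-P)$ is positive semidefinite with trace $\delta/D$, and $\Gamma\succeq I/2$.
\end{proof}

When $G$ has nearly bipartite parts, the norm of $\Gamma$ can be as large as $1/q$. We show that $\Gamma$ is nevertheless small, on average, on the vectors $b_e$. Define the seminorm $\omega(c)=\|yA\Gamma c\|_\infty$. Call a function $\tau:E\to[0,\infty)$ \emph{light} if $\sum_e\tau_e=O(\delta)$, and write $\bar\tau_u$ for its average over the edges at $u$. If $\tau$ is light, then so is $uv\mapsto\bar\tau_u+\bar\tau_v$.

\begin{lemma}\label{lem:grad}
There is a light $\tau$ such that $\omega(b_e)\le O(L/d)+\tau_e$ for all $e\in E$.
\end{lemma}

\begin{proof}
Put $r(c)=(yAc)^T\Gamma(yAc)$ and $r_e=r(b_e)$. We first bound $r_e$, in the spirit of Foster's theorem on effective resistances. On an eigenvector with $yA$-eigenvalue below $-1/2$, the eigenvalue of $W^2$ is at least $1/9$. Hence
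\[
r_e\le2\|yAb_e\|_2^2+9\,b_e^TW^2\Gamma b_e .
\]
The first term is at most $8/d$. The second is light, since
\[
\sum_eb_e^TW^2\Gamma b_e=\tr\bigl(W^2\Gamma(dI+A)\bigr)\le2d\tr W^2\le4\delta.
\]

Fix a vertex $w$ and let $g=y\Gamma A\one_w$. Then $(I+yA)g=y\one_{N(w)}$ and $\|g\|_\infty\le\theta$. We must bound $|g_u+g_v|$ for $uv\in E$, independently of $w$.

Given an interval $[a,b]$ of length $t$, let $\chi$ be the continuous odd function whose derivative is the indicator of $[a,b]\cup[-b,-a]$. Let $\phi=\chi\circ g$. Since $\chi$ is nondecreasing, $1$-Lipschitz and bounded by $t$, a termwise comparison gives
\[
\phi^T(I+yA)\phi=q\sum_u\phi_u^2+y\sum_{uv\in E}(\phi_u+\phi_v)^2\le\phi^T(I+yA)g\le t.
\]
Thus $\|(I+yA)\phi\|_2^2\le2t$, so $|\phi+yA\phi|\le t/4$ outside a set $X$ of at most $32/t$ vertices. Also $|c^TyA\phi|\le\sqrt{t\,r(c)}$ for all $c$, by Cauchy--Schwarz. If $z,z'\notin X$ satisfy $g_z\ge b$ and $\pm g_{z'}\le a$, then $\phi_z\mp\phi_{z'}\ge t$, and it follows that
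\begin{equation}\label{eq:level}
t\le4\,r(\one_z\mp\one_{z'}).
\end{equation}
The same statement holds with $-g$ in place of $g$.

Let $m_u$ be a median of $g$ on $N(u)$. If $t\ge256/d$, then on each (closed) side of $m_u$ there is a neighbor $z'\notin X$ of $u$ with $r_{uz'}\le4\bar r_u$. We apply \eqref{eq:level} in two ways. For $z\in N(u)$ and $z'\in N(v)$ we have $\one_z+\one_{z'}=b_{uz}-b_{uv}+b_{vz'}$. Taking the interval between $-m_v$ and $m_u$ gives
\[
|m_u+m_v|=O(1/d+r_{uv}+\bar r_u+\bar r_v).
\]
For $z,z'\in N(u)$ we have $\one_z-\one_{z'}=b_{uz}-b_{uz'}$. Taking intervals with an endpoint at $m_u$ gives, for $t\ge256/d$,
\begin{equation}\label{eq:weakL1}
\#\{z\in N(u):|g_z-m_u|\ge t>8(r_{uz}+4\bar r_u)\}\le64/t .
\end{equation}
Let $s_u$ be the mean of $|g_z-m_u|$ over $z\in N(u)$. The equation for $g$ and the bound $q\|g\|_\infty\le y$ give $|g_u+m_u|\le s_u+2y$. Therefore
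\begin{equation}\label{eq:gg}
|g_u+g_v|=O(1/d+r_{uv}+\bar r_u+\bar r_v+s_u+s_v).
\end{equation}

Suppose now that $\omega(b_e)\le B/d+\tau_e$ for all $e$, where $B\ge2$ and $\tau$ is light. This holds initially with $B=2d$ and $\tau=0$. Then $|g_z-m_u|\le2B/d+\tau_{uz}+2\bar\tau_u$ for $z\in N(u)$. So $|g_z-m_u|\ge t$ forces $t\le4B/d$ or $t\le2(\tau_{uz}+2\bar\tau_u)$. Integrating \eqref{eq:weakL1} over $256/d\le t\le4B/d$ yields
\[
s_u=O\bigl((\log B)/d+\bar r_u+\bar\tau_u\bigr).
\]
By \eqref{eq:gg}, our supposition therefore holds with $O(\log B)$ in place of $B$ and a new light $\tau$. Three rounds prove the lemma.
\end{proof}

\begin{corollary}\label{cor:grad}
$\sum_e\omega(Wb_e)=O(L\delta)$.
\end{corollary}

\begin{proof}
Let $\tau^*_u=D^{-2}\sum(\tau_{uw}+\tau_{wz})$, summed over all walks $uwz$. Then $\sum_u\tau_u^*=O(\delta/d)$. Since $\one_w-\one_z+2\one_u=2b_{uw}-b_{wz}$, equation \eqref{eq:W} gives
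\[
\omega(W\one_u+2\delta_u\one_u)=O(L\delta_u/d+\tau_u^*).
\]
For an edge $uv$ with $\delta_u\le\delta_v$, it remains to bound $\omega$ on
\[
\delta_u\one_u+\delta_v\one_v=\delta_vb_{uv}-(\delta_v-\delta_u)\one_u.
\]
There are $d(d-1)-D^2\delta_u\ge D^2(\delta_v-\delta_u)$ ordered triangles $uwz$ at $u$, and each gives $2\one_u=b_{uw}+b_{uz}-b_{wz}$. Averaging over them, $(\delta_v-\delta_u)\omega(\one_u)=O(L\delta_v/d+\tau_u^*)$. Hence
\[
\omega(Wb_{uv})=O\bigl(L(\delta_u+\delta_v)/d+\tau_u^*+\tau_v^*+\tau_{uv}\bigr),
\]
and we sum over the edges.
\end{proof}

\section{Many vacancies}\label{sec:many}

In this section and the next, $f\ge F$ and the activities balance $E$. In particular $\theta=o(1)$. Like Kahn and Kim \cite{KKi}, we analyze the recursion \eqref{eq:rec}, but we need error terms proportional to the defect. For $v,w\in V(H)$ put
\[
R^H_{vw}=1-p_v^{H-w}/p_v^H .
\]
This is symmetric in $v$ and $w$, with $R_{vv}^H=1$ and $\partial_w\log p_v^H=-p_w^HR^H_{vw}$. We write $R$ for the matrix $R^G(\one)$, and $\Omega$ for the complex polydisc $\|x-\one\|_\infty\le3/4$.

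\begin{lemma}\label{lem:corr}
Each $\la_e$, and also $\rho$, equals $(1+O(\theta))y/q^2$. Let $H$ be obtained from $G$ by deleting $O(1)$ vertices, and let $u,v,w\in V(H)$ be distinct. Then $q_v^H=(1+O(\theta))q$, and on $\Omega$,
\[
|p_v^H|=\Theta(q),\qquad R^H_{vw}=O(\theta),\qquad R_{vw}^{H-u}-R_{vw}^H=O(\theta^2).
\]
\end{lemma}

\begin{proof}
The statements about $\la_e$, $\rho$ and $q_v^H$ follow from Lemmas~\ref{lem:infl} and~\ref{lem:act} and \eqref{eq:marg}. On the open unit polydisc about $\one$, the imaginary part of $\log p_v^H$ is bounded by $\pi/2$. By the Borel--Carath\'eodory inequality, $\log(p_v^H/q)=O(1)$ on any fixed smaller polydisc. From \eqref{eq:rec},
\begin{equation}\label{eq:R}
R_{vw}^H=p_v^{H-w}\bigl(1/p_v^{H-w}-1/p_v^H\bigr)=p_v^{H-w}\,\nabla_v\log p_w^{H-v}.
\end{equation}
By Cauchy's estimate this is $O(q\rho)=O(\theta)$ on a slightly smaller polydisc. Deleting $u$ changes the first factor by $O(q\theta)$. It changes the second by $\nabla_v\log(1-R_{uw}^{H-v})$, which is $O(\rho\theta)$ after shrinking the polydisc once more.
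\end{proof}

For an edge $uv$ let $\xi^{uv}_w=\la_{vw}-\la_{uw}$, for $w\ne u,v$. Let
\[
\alpha_v=\frac1{d\rho}\sum_u\la_{uv}-1,\qquad\text{so that}\qquad \Psi_E'(y)\ge-\frac d2\sum_v\alpha_v
\]
by \eqref{eq:deriv} and $\log s\le s-1$.

\begin{lemma}\label{lem:rows}
We have $\|\xi^{uv}\|_1=O(d\rho\delta_{uv})$, and $\xi_w^{uv}=O(\rho\theta\delta_{uv})$ if $w$ is a common neighbor of $u$ and $v$. Moreover $\sum_{u\in N(v)}|\la_{uv}-\rho|=O\bigl(d\rho(|\alpha_v|+\theta\delta_v)\bigr)$.
\end{lemma}

\begin{proof}
Write $\xi=\xi^{uv}$ and let $w$ be a common neighbor. At $x=\one$, \eqref{eq:rec} gives
\[
\frac{Z_{H-u}-Z_{H-v}}{Z_{H-u-v}}=\sum_z\xi_zq_z^{H-u-v}.
\]
By balance, the left side is $0$ for $H=G$ and $\xi_w/(\la_{uw}q_u^{G-v-w})$ for $H=G-w$. Subtracting these two identities and using Lemma~\ref{lem:corr}, we get $|\xi_w|=O(y)(|\xi_w|+\theta\|\xi\|_1)$. Thus $\xi_w=O(y\theta\|\xi\|_1)$. The other nonzero entries of $\xi$ number $2D\delta_{uv}$ and are $O(\rho)$. The first two claims follow.

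Now let $u,u'\in N(v)$. If they are adjacent, then $|\la_{uv}-\la_{u'v}|=O(\rho\theta\delta_{uu'})$, and $\delta_{uu'}\le\delta_{uv}+\delta_{u'v}$. For the $D^2\delta_v$ non-adjacent pairs the difference is $O(\rho\theta)$. Averaging over $u'$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:trace}
$\tr(WR)\le-y\delta/2+O(L\theta^2\delta)$.
\end{lemma}

\begin{proof}
For $e=uv$ let $\eta_e(w)=q^{-1}\partial_w\log(1-R^G_{uv})$, evaluated at $\one$. Cauchy's estimate gives $\|\eta_e\|_1=O(\theta/q)$. Explicitly,
\[
q\,\eta_e(w)=q_w^{G-u-v}-q_w^{G-u}-q_w^{G-v}+q_w^G .
\]
So by Lemma~\ref{lem:corr}, $\eta_e(w)$ is $O(\theta)$ for $w\in e$ and $O(\theta^2)$ otherwise.

Differentiating the identity $x_vp^G_v+\sum_u\la_{uv}p^G_up^G_v(1-R^G_{uv})=1$ in $x_w$ gives
\[
\bigl((I+yA)R\bigr)_{vw}=I_{vw}+y\sum_{e\ni v}\eta_e(w).
\]
Since $\Gamma=I-yA\Gamma$, it follows that
\[
\tr(WR)=\tr(W\Gamma)+y\sum_e\eta_e^TWb_e-y\sum_e\eta_e^T\,yA\Gamma Wb_e .
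\]
By the pointwise bounds on $\eta_e$, the second term is
\[
O(y)\sum_{uv\in E}\bigl(\theta^2(\delta_u+\delta_v)+\theta\delta_{uv}/D\bigr)=O(\theta^2\delta).
\]
By the $\ell_1$ bound and Corollary~\ref{cor:grad}, the third is $O(L\theta^2\delta)$. Now apply Lemma~\ref{lem:gain}.
\end{proof}

We compare each neighborhood with a clique by means of the Hermite equation. Fix $v$, put $x_u(t)=1+t\la_{uv}$ for all $u$, and let
\[
h(t)=\frac{Z_{G-v}(x(t))}{Z_{G-v}(\one)},\qquad g_u=\frac{Z_{G-u-v}}{Z_{G-v}(\one)},\qquad \cL h=h''+(1+\rho t)h'-d\rho h .
\]
At $x(t)$ we have $h'=\sum_u\la_{uv}g_u$ and $h''=\sum_u\la_{uv}\nabla_vg_u$. Also $h=(1+t\la_{uv}+\nabla_u)g_u$ for each $u\in N(v)$. Therefore
\begin{equation}\label{eq:ode}
\cL h=d\rho\alpha_vh+t\sum_u\la_{uv}(\rho-\la_{uv})g_u+\sum_u\la_{uv}\sum_w\xi_w^{uv}\partial_wg_u .
\end{equation}
The partition functions have nonnegative coefficients. So if $|t|\le2/\rho$ and $|x(t)|\le x^*$ coordinatewise for some real $x^*\in\Omega$, then Lemmas~\ref{lem:corr} and~\ref{lem:rows} give
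\begin{equation}\label{eq:crude}
\cL h(t)=O\bigl(d\rho(|\alpha_v|+\delta_v)\bigr)\,Z_{G-v}(x^*)/Z_{G-v}(\one).
\end{equation}

Let $h_0$ be the function $h$ for $K_D$. Then $\cL h_0=0$, $h_0(0)=h(0)=1$, and $h_0'(0)=h'(0)=d\theta$. Since $d$ is even, $h_0$ is symmetric about $t_0=-1/\rho$. With $\varpi(t)=e^{t+\rho t^2/2}h_0(t)$, we have
\begin{equation}\label{eq:wr}
\frac{d}{dt}\Bigl(e^{t+\rho t^2/2}(h'h_0-hh_0')\Bigr)=\varpi\,\cL h,\qquad\text{so}\qquad
\int_{t_0}^0\varpi\,\cL h=-\varpi(t_0)h'(t_0).
\end{equation}

\begin{lemma}\label{lem:alpha}
There is $\sigma=\Theta(dy)$, independent of $v$, such that $\alpha_v\le\sigma(WR)_{vv}+O(\theta^2\delta_v)$. In particular $\alpha_v\le O(\delta_v)$.
\end{lemma}

\begin{proof}
First let $t_0/2\le t\le0$, and put $s=|t|/q$. Then $\|x(t)-\one\|_\infty\le2/3$ and $\rho|t|=\Theta(\theta s)$. By Lemma~\ref{lem:corr} and Cauchy's estimate, $\la_{uv}g_u/h=\la_{uv}p_u^{G-v}$ is $\Theta(\theta)$, and it equals $\theta(1+O(\theta s))$. Summing over $u$, integrating, and using $1+d\theta=1/q$, we find
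\begin{equation}\label{eq:kernel}
\varpi h=e^{-\Theta(s)},\qquad\varpi h_0=e^{-\Theta(s)},\qquad\log(h/h_0)=O(\theta s^2).
\end{equation}

Consider the last term of \eqref{eq:ode}. The sum $\sum_w\xi_w^{uv}p_w^{G-u-v}(x(t))$ vanishes at $t=0$, as in Lemma~\ref{lem:rows}. By \eqref{eq:R}, Lemma~\ref{lem:corr} and Cauchy's estimate,
\[
\frac d{dt}\,p_w^{G-u-v}=\frac{p_w^{G-u-v}}{p_v^{G-u-w}}\,R_{vw}^{G-u}=R_{vw}+O(\theta^2(1+s)).
\]
By Lemma~\ref{lem:rows} and \eqref{eq:W},
\[
\sum_{u\in N(v)}\sum_w\xi_w^{uv}R_{vw}=\rho D^2\bigl((WR)_{vv}+O(\theta^2\delta_v)\bigr).
\]
Thus the last term of \eqref{eq:ode} is
\[
\theta\rho D^2\,t\,h(t)\,\bigl((WR)_{vv}+O(\theta^2(1+s)\delta_v)\bigr).
\]
The middle term is $O\bigl(sy\,d\rho(|\alpha_v|+\theta\delta_v)\bigr)h(t)$.

Let $I_i=\int_{t_0/2}^0|t|^i\varpi h_0=\Theta(q^{i+1})$ for $i=0,1$, and put $\sigma=\theta D^2I_1/(dI_0)=\Theta(dy)$. Note that $(WR)_{vv}=O(\theta\delta_v)$, because $W_{vv}=0$. Using \eqref{eq:kernel} to replace $h$ by $h_0$, we obtain
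\[
\frac1{d\rho I_0}\int_{t_0/2}^0\varpi\,\cL h=(1+O(\theta))\alpha_v-\sigma(WR)_{vv}+O(\theta^2\delta_v).
\]

For $t_0\le t\le t_0/2$ we use \eqref{eq:crude} with $x^*=x(t_0/2)$. Here $\varpi$ is increasing and $(\varpi h)(t_0/2)=e^{-\Theta(1/\theta)}$. So this range contributes $O(\theta^2)(|\alpha_v|+\delta_v)$ after division by $d\rho I_0$.

Finally, $h'(t_0)=\sum_u\la_{uv}g_u(x(t_0))$ would be nonnegative if the coordinates $x_w(t_0)=1-\la_{vw}/\rho$, $w\in N(v)$, were replaced by zero. By Lemma~\ref{lem:rows}, therefore,
\[
h'(t_0)\ge-O\bigl(d^2\rho q^2(|\alpha_v|+\delta_v)\bigr)\,h(t_0/2).
\]
Since $dq<1/\theta$, this gives $-\varpi(t_0)h'(t_0)/(d\rho I_0)\le O(\theta^2)(|\alpha_v|+\delta_v)$. Now \eqref{eq:wr} yields $(1+O(\theta))\alpha_v\le\sigma(WR)_{vv}+O(\theta^2\delta_v)$. The right side is $O(\theta\delta_v)$, so we may divide by $1+O(\theta)$.
\end{proof}

\begin{theorem}\label{thm:many}
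There is an absolute $c>0$ such that $\Psi_E(y)\ge cd^2y^3\delta$ whenever $f\ge F$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:trace} and~\ref{lem:alpha} give $\Psi_E'\ge d\delta\,(c'dy^2-O(L\theta^2))$ for an absolute $c'>0$. The integral of $\theta^2$ from $0$ to $y$ is at most $y^3/q=O(dy^3/F)$, and $L/F\to0$.
\end{proof}

\section{Parity}\label{sec:parity}

For $Q\subseteq V$, we call the edges leaving $Q$ its \emph{links}, and write $\ell(Q)$ for their number. Let
\[
Q_v=\{w:|N[w]\cap N[v]|>D/2\}.
\]
Since $N[v]$ has $D^2\delta_v$ links, each of $Q_v\setminus N[v]$ and $N[v]\setminus Q_v$ has at most $2D\delta_v$ vertices.

\begin{lemma}\label{lem:parity}
If $F\le f\le F+1$ and $\delta_v\le1/100$, then
\[
\alpha_v\le O(F\delta_v)-e^{-O(F)}\min\{1,\ell(Q_v)/d\}.
\]
\end{lemma}

\begin{proof}
Here $\rho=\Theta(d/F^2)$. All probabilities refer to $G-v$. Let $\pi$ be the probability that $|U\cap N(v)|$ is odd. We first bound $\alpha_v$ in terms of $\pi$.

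On $[2t_0,0]$, apply \eqref{eq:crude} with $x^*$ equal to $3/2$ on $N(v)$ and $1$ elsewhere. It gives $|\cL h|\le e^{O(F)}d\rho(|\alpha_v|+\delta_v)$. On the same interval, \eqref{eq:pi} gives
\[
1\ge h_0\ge h_0(t_0)\ge1/\cosh\mu=e^{-O(F)}.
\]
The identity in \eqref{eq:wr} now bounds $(h/h_0)'$. Integrating, and using $h_0(2t_0)=1$ and $d\rho t_0^2=O(F^2)$, we get $|h(2t_0)-1|\le e^{O(F)}(|\alpha_v|+\delta_v)$. Replacing each $x_w(2t_0)$, $w\in N(v)$, by $-1$ turns $h(2t_0)$ into $1-2\pi$. By Lemma~\ref{lem:rows}, this causes an error of the same order. Hence $\pi\le e^{O(F)}(|\alpha_v|+\delta_v)$. Since $\alpha_v\le O(\delta_v)$, we conclude that
\[
\alpha_v\le O(\delta_v)-e^{-O(F)}\pi .
\]

Let $Q=Q_v$, let $\mathcal O$ be the event that $|U\cap Q|$ is odd, and let $Jd$ be the number of links of $Q$ not at $v$. Then $\Pr(\mathcal O)=\pi+O(F\delta_v)$ and $J=\ell(Q)/d-O(\delta_v)$. It suffices to show that $\min\{1,J\}=O(\Pr(\mathcal O))$.

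Consider the paths $zuwz'$ with $z,u\in Q-v$ and $w,z'\notin Q$. Every vertex has at least $d/3$ neighbors on its own side of the cut, so there are $\Theta(Jd^3)$ such paths. Let $X$ count those with $uw\in M$ and $z,z'\in U$. By Lemma~\ref{lem:corr}, any $i=O(1)$ vertices are all vacant with probability $\Theta(q^i)$. So $\E X=\Theta(JF^2)$. Separating pairs of paths according to whether they use the same link, we also get $\E X^2=O((J+J^2)F^4)$.

Augmenting along a path counted by $X$ changes the parity of $|U\cap Q|$ and multiplies the weight of $M$ by $\Theta(\rho)$. Each matching arises from at most $Jd$ augmentations. Hence $\E[X\one_{\mathcal O^c}]=O(Jd/\rho)\Pr(\mathcal O)$. Bounding $\E[X\one_{\mathcal O}]$ by Cauchy--Schwarz and dividing by $F^2$, we get
\[
J=O\Bigl(J\Pr(\mathcal O)+\sqrt{(J+J^2)\Pr(\mathcal O)}\Bigr),
\]
which gives the required bound.
\end{proof}

\begin{definition}
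A \emph{cluster} is a nonempty set $Q$ with $|Q|\le(1+4\eps)D$ and $\ell(Q)\le\eps D$. We put $j(Q)=|Q|-D$, and write $V_0$ for the set of vertices in no cluster.
\end{definition}

A nonempty set of at most $d$ vertices has at least $d$ links, so $j(Q)\ge0$. Applying the same observation to $Q\cap Q'$ and then to $Q\setminus Q'$ shows that distinct clusters are disjoint. A vertex $v$ of a cluster $Q$ has at most $j(Q)+\ell(Q)\le5\eps D$ non-neighbors in $Q$. It follows that $\delta_v=O(\eps)$ and $Q_v=Q$.

Let $y_1$ be the value of $y$ at which $f=F$. Summing over clusters, put
\[
\ell=\sum_Q\ell(Q),\qquad \beta=\eps|V_0|+\ell+\sum_Qj(Q).
\]

\begin{corollary}\label{cor:budget}
$\Psi_E(y_1)\ge e^{-O(F)}\beta/d$.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the sum of $\min\{1,\ell(Q_v)/d\}$ over all $v$ with $\delta_v\le1/100$. The range $F\le f\le F+1$ is a $y$-interval of length $1/(dD)$, and the surplus is nonnegative at its start. So Lemmas~\ref{lem:alpha} and~\ref{lem:parity} give $d\,\Psi_E(y_1)\ge e^{-O(F)}\Sigma-O(F\delta)$. Theorem~\ref{thm:many} gives $\delta=O(d\,\Psi_E(y_1))$. It remains to show that $\beta=O(\Sigma+\delta)$.

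If $v\in V_0$, then $Q_v$ is not a cluster, so $\delta_v>\eps$ or $\ell(Q_v)>\eps D$. A cluster $Q$ contributes at least $\ell(Q)$ to $\Sigma$. It also contains at least $Dj(Q)$ ordered non-adjacent pairs, each with at least $D/2$ common neighbors. So it contributes at least $j(Q)/2$ to $\delta$.
\end{proof}

\section{Few vacancies}\label{sec:few}

Now let $1<f\le F$, so that $\rho\ge\rho(y_1)=\Theta(d/F^2)$. We balance only the set $E_0$ of edges meeting $V_0$, and give all other edges activity $\rho$. Our first lemma controls the last term of \eqref{eq:deriv}.

\begin{lemma}\label{lem:cluster}
Let $Q$ be a cluster and let $T\subseteq Q$ have size at most $\eps D$. In $G[Q\setminus T]$ with all activities $\rho$, each vertex is vacant with probability $O(F/d)$, and
\[
\E|U|\le q|Q|+O\bigl(\ell(Q)/(d\rho)\bigr).
\]
\end{lemma}

\begin{proof}
Consider a graph obtained from $G[Q]$ by deleting $O(\eps D)$ vertices, with any common activity. We claim that each edge $uw$ lies in $M$ with probability at most $2/D$. If $uw\in M$, then at least $D/2$ neighbors $z$ of $u$ are vacant or are matched to a neighbor $z'$ of $w$. Switching to $uz$ (and $wz'$) preserves the size of $M$, and the new matching determines $M$ and $z$. This proves the claim.

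So for any two vertices $u$ and $u'$, the probability that $u$ is matched to a non-neighbor of $u'$ is $O(\eps)$. Outside this event, $u'$ can take the place of $u$. Consequently, deleting $u$ instead of $u'$ changes the partition function by a factor $1+O(\eps)$. In particular all vacancy probabilities agree up to such a factor, and the first assertion of the lemma follows from the second.

Let $H=G[Q\setminus T]$ have $m$ vertices. Let $Z_H(x)$ be its partition function with unit activities and all variables equal to $x>0$; this corresponds to activity $x^{-2}$. Summing over ordered pairs,
\[
Z_H''=\sum_{u\ne v}Z_{H-u-v},\qquad mZ_H-xZ_H'=\sum_{u\sim v}Z_{H-u-v}.
\]
All the summands agree up to a factor $1+O(\eps)$, and at most $mj(Q)+\ell(Q)$ ordered pairs are non-adjacent. Thus $Z_H''\le b^2(1+\nu)(mZ_H-xZ_H')$, where
\[
b^2=1+2\ell(Q)/D^2,\qquad \nu=(1+O(\eps))j(Q)/D.
\]
The expected number $N(x)=xZ_H'/Z_H$ of vacancies, and its analogue $N_0\ge1$ for $K_D$, therefore satisfy
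\[
xN'\le N-N^2+b^2(1+\nu)x^2(|Q|-N),\qquad xN_0'=N_0-N_0^2+x^2(D-N_0).
\]
For $x\sqrt d=O(F)$, equation \eqref{eq:coth} gives $N_0^2\ge(1+e^{-O(F)})x^2(D-N_0)$. Since $\eps=e^{-F^2}$, this implies
\[
\frac{j(Q)}DN_0^2\ge\nu x^2(D-N_0).
\]
Evaluated at $bx$, this says exactly that $\tilde N(x)=(|Q|/D)N_0(bx)$ satisfies the reverse of the differential inequality for $N$. As $\tilde N\ge1$, the difference $N-\tilde N$ is nonincreasing wherever it is positive. By Dirac's theorem $N(0+)\le1$. Hence $N\le\tilde N$ at $x=\rho^{-1/2}$. Finally, $N_0(\rho^{-1/2})=qD$ and $xN_0'\le x^2D$, which give the stated bound.
\end{proof}

Conditioning on the edges of $M$ not inside a cluster, we see that the bounds of Lemma~\ref{lem:cluster} hold for the vacancies in that cluster in our model on $G$. Vertices of $V_0$ are vacant with probability exactly $q$.

\begin{lemma}\label{lem:max}
The largest activity $\la^*$ on $E_0$ is $O(F^3\rho/(f-1))$. If $f\ge1+\eps^3$, then $\la^*\le\eps^{-7}d$.
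\end{lemma}

\begin{proof}
A vertex $u$ of a cluster is matched into $V_0$ with probability at most $\eps$. By Lemma~\ref{lem:infl}, $\sum_{z\in N(u)}q_z^{G-u}=O(F)$. So \eqref{eq:marg} gives $1\le\eps+q_u^G(1+O(F\rho))$. For $u\in V_0$ we have $1/q_u^G\le D$. Thus $1/q_u^G=O(F^2\rho)$ for every vertex $u$.

For an edge $uw$ with $w\in V_0$, Lemma~\ref{lem:infl} now gives
\[
\la_{uw}=\theta/q_u^{G-w}\le\theta\bigl(O(F^2\rho)+\la^*\bigr).
\]
Since $\theta<1/f$, the first claim follows. The second follows because $\rho\le D/(f-1)$, by Lemma~\ref{lem:act}.
\end{proof}

In the next two lemmas we assume $1+\eps^3\le f\le F$. Let $\cF$ record the set $T$ of vertices of $V_0$ that are matched into clusters, together with the set of vacancies in $V_0\cup N(V_0)$.

\begin{definition}
An edge $e$ is \emph{typical} if it lies inside $V_0$ and conditioning on $e\in M$ changes the law of $\cF$ by at most $d^{-1/12}$ in total variation. A vertex is \emph{good} if all but at most $d^{11/12}$ of its edges are typical.
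\end{definition}

\begin{lemma}\label{lem:typical}
All but $O(d^{11/12}(|V_0|+\ell))$ edges of $E_0$ are typical and have good ends.
\end{lemma}

\begin{proof}
Let $H=G[V_0]$ and $M_0=M\cap E(H)$, and let $\Ent$ denote entropy. Given $T$, the matching $M_0$ is the random matching of $H-T$. So
\[
\Ent(M_0\mid T)=\E\log Z_{H-T}(\one)-y\sum_{e\in E(H)}\log\la_e\ge S_H(y)-y\ell\log(1+d\la^*).
\]
The vacancies recorded in $\cF$ lie in a set of at most $|V_0|+\ell$ vertices, each vacant with probability $O(F/d)$. With Corollary~\ref{cor:weak}, this gives
\begin{equation}\label{eq:entlow}
\Ent(M_0\mid\cF)\ge e(H)\,y\bigl(\log\tfrac1y-1\bigr)-O\bigl(F(|V_0|+\ell)(\log d)/d\bigr).
\end{equation}

For an upper bound we use the argument of Cuckler and Kahn \cite{CK}. Fix the value of $\cF$. Then $M_0$ is a perfect matching of a known vertex set, with marginals $Y_e=\Pr(e\in M\mid\cF)$. Reveal the partners of the vertices at independent uniform times in $[0,1]$. When we reach a vertex $v$ whose partner is unknown, encode the partner using probabilities proportional to $Y_{vw}$ on the vertices $w$ still available.

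Suppose that $vw\in M_0$ and $v$ has time $1-s$. Then $w$ comes later with probability $s$. Given this, the available $Y$-mass at $v$ has mean at most $Y_{vw}+s^2$. By Jensen's inequality,
\[
\Ent(M_0\mid\cF)\le\E\sum_e2Y_e\int_0^1s\log\frac{Y_e+s^2}{Y_e}\,ds=\E\sum_eY_e\Bigl(\log\frac1{Y_e}-1+\gamma(Y_e)\Bigr),
\]
where $\gamma(z)=(1+z)\log(1+z)-z\log z$ and the sums are over $E(H)$.

Put $\mathcal I=\E\sum_e\bigl(Y_e\log(Y_e/y)-Y_e+y\bigr)$, a sum of nonnegative terms. Since $\E Y_e=y$, comparison with \eqref{eq:entlow} bounds $\mathcal I$ by $\E\sum_eY_e\gamma(Y_e)$ plus the error term there. If $Y_e\le d^{-1/2}$, then $\gamma(Y_e)=O(d^{-1/3})$. Otherwise $Y_e\gamma(Y_e)\le2Y_e$ is at most half the corresponding term of $\mathcal I$. Hence $\mathcal I=O(d^{-1/3}(|V_0|+\ell))$.

Now $\mathcal I/y$ is the sum over $e$ of the relative entropy of the law of $\cF$ given $e\in M$ with respect to its unconditioned law. By the inequalities of Pinsker and Markov, $E_0$ has $O(d^{5/6}(|V_0|+\ell))$ edges that are not typical. So $V_0$ has $O(d^{-1/12}(|V_0|+\ell))$ vertices that are not good.
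\end{proof}

We use the following consequence of the total nonnegativity of the Hurwitz matrix \cite{Asn,Kem}. If $\sum_ic_i\zeta^i$ has nonnegative coefficients and no zeros with positive real part, then
\begin{equation}\label{eq:hur}
c_ic_{i+3}\le c_{i+1}c_{i+2}\qquad\text{for all }i.
\end{equation}

\begin{lemma}\label{lem:sharp}
If $e=uv$ is typical and has good ends, then $\la_e\le(1+\eps^4)\rho$.
\end{lemma}

\begin{proof}
We may assume $\la_e\ge\rho$. Put $\nu=\sqrt{d/\la_e}$, so that $\eps^7\le\nu^2\le\mu^2=O(F^2)$. Write $a\approx b$ if $|a-b|\le d^{-c}$ for some absolute $c>0$. This relation survives multiplication by $\exp(\eps^{-O(1)})$. Let $\E_e$ denote expectation given $e\in M$.

The number $Y$ of vacancies in $N(u)\cup N(v)$ has mean $O(F)$, with or without the conditioning, by Lemma~\ref{lem:infl}. The logarithmic derivative of its generating function has positive real part on the right half-plane. So Harnack's inequality bounds both $\E z^Y$ and $\E_ez^Y$ by $e^{O(Fz^2)}$, for $z\ge1$. By Cauchy--Schwarz, when averaging a quantity bounded by $d^{o(1)}e^{O(Y)}$ we may therefore ignore any event of probability $\approx0$. If the quantity is determined by $\cF$, we may also interchange $\E$ and $\E_e$.

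By \eqref{eq:rec} and \eqref{eq:marg},
\begin{equation}\label{eq:row}
\frac{\la_e}{\theta d}=\frac1d+\E_e\sum_{w\in U}\frac{\la_{uw}}d\approx\E\sum_{w\in U}\frac{\la_{uw}}d .
\end{equation}
This holds for every typical edge at $u$, and the right side depends only on $u$. So every typical edge $e'$ at $u$, and likewise at $v$, has $\la_{e'}/d\approx\la_e/d$. Since $u$ and $v$ are good, the probability that a non-typical edge joins one of them to a vacancy is $\approx0$, also given $e\in M$.

Let $x=\one+s\one_{N(u)}+t\one_{N(v)}$, and define
\[
\Phi(s,t)=\frac{Z_{G-u-v}(x)}{Z_{G-u-v}(\one)}=\E_e\prod_{w\in U}x_w .
\]
By the last paragraph, \eqref{eq:row} and its analogue at $v$ give $\Phi_s(0,0)\approx\Phi_t(0,0)\approx1/\theta\approx f$. Next, $u$ and $v$ are both matched, but not to each other, with probability $\approx1$. So for complex $s,t$ with $|s|,|t|\le2$,
\begin{equation}\label{eq:wave}
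\Phi\approx\E\prod_{w\in U}x_w\approx\frac{\nabla_u\nabla_vZ_{G-u-v}(x)}{Z_G(\one)}\approx\frac y{\la_e}\,\la_e^2\,\Phi_{st}\approx\nu^{-2}\Phi_{st}.
\end{equation}

Let $h(s)=\Phi_t(s,0)$ and $N=\lceil\eps^{-20}\rceil$. On $[-1,0]$, the function $h$ and its derivatives are nonnegative. By Cauchy's estimate we may differentiate \eqref{eq:wave} $O(N)$ times. This gives $h(0)\approx f$, $h'(0)\approx\nu^2$ and $h''(0)\approx\nu^2f$, as well as
\[
\nu^{-2N}\partial_s^{N+i}\partial_t^{N+1}\Phi(s,0)\approx h^{(i)}(s)\qquad(-1\le s\le0,\ 0\le i\le3).
\]
Up to a constant factor, $\partial_t^{N+1}\Phi$ is the partition function of $G-u-v$ with $N+1$ new vertices, each joined to $N(v)-u$ with unit activities and given the variable $0$. By the Heilmann--Lieb theorem and a limit, the polynomial $\zeta\mapsto\partial_t^{N+1}\Phi(s+\zeta,0)$ is identically zero or has no zeros with positive real part. So \eqref{eq:hur} with $i=N$ gives, for an absolute $c>0$,
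\[
hh'''\le\kappa h'h''+d^{-c}\quad\text{on }[-1,0],\qquad\text{where }\kappa=\frac{N+3}{N+1}.
\]
Thus $(h''/h^\kappa)'\le d^{-c/2}$ on the interval where $h\ge d^{-c/6}$. Integrate from $s$ to $0$, and use $z^\kappa\ge z-(\kappa-1)$ for $z=h(s)/h(0)\in[0,1]$. We get
\[
h''\ge\nu^2h-O(F^3/N).
\]
Where $h<d^{-c/6}$, this holds trivially.

The function $h'\cosh(\nu(1+s))-\nu h\sinh(\nu(1+s))$ is nonnegative at $s=-1$, and we have just shown that its derivative is at least $-e^{O(F)}/N$. Evaluating it at $s=0$ gives
\[
f\le\nu\coth\nu+e^{O(F)}/(N\nu^2)\le\nu\coth\nu+\eps^{12}.
\]
For $z=O(F)$, the derivative of $z\coth z$ with respect to $z^2$ is at least a positive constant times $1/F$. So \eqref{eq:coth} gives $\mu^2-\nu^2=O(F\eps^{12})$. Hence $\la_e/\rho=\mu^2/\nu^2\le1+\eps^4$.
\end{proof}

\begin{theorem}\label{thm:few}
For $y_1\le y<1/D$ we have $\Psi_{E_0}(y)\ge e^{-O(F)}\beta/d$.
\end{theorem}

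\begin{proof}
At $y_1$ this holds by \eqref{eq:chain} and Corollary~\ref{cor:budget}. We integrate \eqref{eq:deriv} from there, recalling that $f$ changes at rate $-dD$.

By Lemma~\ref{lem:cluster}, $\E|U|-qn\le O(\ell/(d\rho))$. So the last term of \eqref{eq:deriv} costs $O(\ell/(d\rho(y_1)))=O(F^2\ell/d^2)$ in total. For the first term, note that $|E_0|\le d|V_0|$. By Lemma~\ref{lem:max}, the range $f<1+\eps^3$ costs $O(\eps^3\log(1/\eps)\,|V_0|/d)$. By Lemmas~\ref{lem:max}--\ref{lem:sharp}, the remaining range costs
\[
O(F/d^2)\bigl(\eps^4d|V_0|+d^{11/12}(|V_0|+\ell)\log(1/\eps)\bigr).
\]
Each cost is $O(\eps\beta/d)$, which is negligible because $\eps=e^{-F^2}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix a sufficiently large even $d$. From here on, constants may depend on $d$.

\begin{theorem}\label{thm:stable}
There is $c>0$ such that every $d$-regular graph $G$ on $n$ vertices with no $K_D$ component satisfies, for all $\la>0$,
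\[
\log m(G,\la)\ge\frac nD\log m(K_D,\la)+cn\min\{\la,1\}^3 .
\]
\end{theorem}

\begin{proof}
Choose $y$ with $\rho(y)=\la$, so that $y=\Theta(\min\{\la,1\})$. Every vertex has $\delta_v\ge D^{-2}$, and every cluster has $j(Q)+\ell(Q)\ge1$. Thus $\delta$ and $\beta$ are both at least a positive constant times $n$. Apply \eqref{eq:chain}, with Theorem~\ref{thm:many} if $f\ge F$ and with Theorem~\ref{thm:few} otherwise.
\end{proof}

The idea of passing from a stable bound on a partition function to its coefficients is due to Davies, Jenssen, Perkins and Roberts \cite{DJPR2}, and was developed further in \cite{DJP}. We give a direct argument, using three classical facts.
\begin{enumerate}[(i)]
\item The zeros of $m(G,\la)$ are real and less than $-1/(4d)$ \cite{HL}. Hence $|M|$ is distributed as a sum of independent Bernoulli variables.
\item Let such a sum have variance $\sigma^2$. Its characteristic function has modulus at most $e^{-\sigma^2t^2/5}$ on $[-\pi,\pi]$, and its largest atom is $\Theta(1/(1+\sigma))$. If its mean is an integer, the largest atom is at the mean \cite{Dar}.
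\item If a real polynomial $p$ is positive on $[0,\infty)$ and $\gamma>0$, then for all large $N$ every coefficient of $(1+\gamma\la)^Np(\la)$, up to its degree, is positive \cite{Pol}.
\end{enumerate}

\begin{proof}[Proof of the Main Theorem]
Let $G_0=aK_D$ and suppose $G\ne G_0$. Write $G=G'\cup(a-s)K_D$, where $G'$ has $sD>0$ vertices and no $K_D$ component. The numbers $m_0$, $m_1$ and $m_2$ depend only on the order and the degree, and $m_k(G_0)=0$ for $k>ad/2$. So let $3\le k\le ad/2$. We show that $m_k(G)>m_k(G_0)$.

Put $\psi(z)=\log\bigl(m(G,z)/m(G_0,z)\bigr)$. Theorem~\ref{thm:stable}, applied to $G'$, gives
\begin{equation}\label{eq:psi}
\psi(\la)\ge cs\min\{\la,1\}^3\qquad(\la>0).
\end{equation}
By (i), $\psi$ is analytic and $O(s)$ for $|z|\le1/(8d)$. It vanishes to third order at $0$, so $z\psi'(z)=O(s|z|^3)$ for $|z|\le1/(16d)$. By \eqref{eq:psi}, its cubic coefficient $\psi_3$ is at least $cs$. Choose a large constant $C$, then large constants $k_0$ and $s_0$, and finally let $a$ be large.

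\emph{Case 1: $k\le k_0$.} Expanding $m(G_0,z)(e^{\psi(z)}-1)$ and using $s\le a$, we get
\[
m_k(G)-m_k(G_0)=\psi_3\,m_{k-3}(G_0)+O(sa^{k-4}).
\]
This is positive, since $m_{k-3}(G_0)=\Theta(a^{k-3})$.

\emph{Case 2: $s\le s_0$.} There are finitely many possibilities for $G'$. For each of them, \eqref{eq:psi} shows that the polynomial $p(\la)=\la^{-3}(m(G',\la)-m(K_D,\la)^s)$ is positive on $[0,\infty)$ and has degree at least $sd/2-3$. We have
\[
m(G,\la)-m(G_0,\la)=\la^3p(\la)\,m(K_D,\la)^{a-s}.
\]
By (i) and (iii), this has positive coefficients in all degrees from $3$ to $ad/2$.

\emph{Case 3: $k>k_0$ and $s>s_0$.} By \eqref{eq:psi}, the matching number of $G$ is at least $ad/2$. If it equals $k$, then $k=ad/2$ and we let $\la\to\infty$ in \eqref{eq:psi}. Otherwise choose a common activity $\la$ for which $\E|M|=k$ in $G$. At this activity, let $\pi$ and $\pi_0$ be the probabilities that $|M|=k$ in $G$ and in $G_0$, and let $\sigma^2$ and $\sigma_0^2$ be the variances of $|M|$. Then
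\[
m_k(G)/m_k(G_0)=e^{\psi(\la)}\,\pi/\pi_0 .
\]
By (ii), $\pi=\Theta(1/(1+\sigma))$ and $\pi_0=O(1/(1+\sigma_0))$. Since $\sigma^2\le\sigma_0^2+sD$, we have $\pi_0/\pi=O(\sqrt s)$. If $\la\ge1$, this and \eqref{eq:psi} finish the proof.

If $\la<1$, then by (i) each of $\sigma^2$, $\sigma_0^2$ and $k$ is $\Theta(\la a)$. So $\pi_0/\pi=O(1)$, and we are done if $s\la^3\ge C$.

Finally, suppose $s\la^3<C$. Then $\la\le1/(16d)$, because $s>s_0$. The characteristic function of $|M|$ in $G_0$ is that in $G$ multiplied by
\[
e^{\psi(\la)-\psi(\la e^{it})}=1+O(s\la^3|t|).
\]
Fourier inversion and (ii) give $|\pi_0-\pi|=O(s\la^3/\sigma^2)$. Since $k>k_0$,
\[
\pi_0/\pi\le1+O(s\la^3/\sqrt k)<e^{cs\la^3}\le e^{\psi(\la)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Asn} B.~A. Asner, Jr., On the total nonnegativity of the Hurwitz matrix, \emph{SIAM J. Appl. Math.} 18 (1970), 407--414.

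\bibitem{BC} M.~Borb\'enyi and P.~Csikv\'ari, Matchings in regular graphs: minimizing the partition function, arXiv:2006.16815.

\bibitem{Csi} P.~Csikv\'ari, Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems, \emph{J. Eur. Math. Soc.} 19 (2017), 1811--1844.

\bibitem{CK} B.~Cuckler and J.~Kahn, Entropy bounds for perfect matchings and Hamiltonian cycles, \emph{Combinatorica} 29 (2009), 327--335.

\bibitem{CR} J.~Cutler and A.~J. Radcliffe, The maximum number of complete subgraphs in a graph with given maximum degree, \emph{J. Combin. Theory Ser. B} 104 (2014), 60--71.

\bibitem{Dar} J.~N. Darroch, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 35 (1964), 1317--1321.

\bibitem{DJP} E.~Davies, M.~Jenssen and W.~Perkins, A proof of the Upper Matching Conjecture for large graphs, \emph{J. Combin. Theory Ser. B} 151 (2021), 393--416.

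\bibitem{DJPR} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts, Independent sets, matchings, and occupancy fractions, \emph{J. Lond. Math. Soc.} 96 (2017), 47--66.

\bibitem{DJPR2} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts, Tight bounds on the coefficients of partition functions via stability, \emph{J. Combin. Theory Ser. A} 160 (2018), 1--30.

\bibitem{FKM} S.~Friedland, E.~Krop and K.~Markstr\"om, On the number of matchings in regular graphs, \emph{Electron. J. Combin.} 15 (2008), R110.

\bibitem{Gur} L.~Gurvits, Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation, arXiv:1106.2844.

\bibitem{HL} O.~J. Heilmann and E.~H. Lieb, Theory of monomer-dimer systems, \emph{Comm. Math. Phys.} 25 (1972), 190--232.

\bibitem{Kahn} J.~Kahn, An entropy approach to the hard-core model on bipartite graphs, \emph{Combin. Probab. Comput.} 10 (2001), 219--237.

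\bibitem{KKa} J.~Kahn and P.~M. Kayll, On the stochastic independence properties of hard-core distributions, \emph{Comb
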